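\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Open books with three extra binding components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any open book of a closed oriented three-manifold $Y$, we show that every overtwisted contact structure on $Y$ is supported by an open book whose page is the given page with three disks removed. Hence the binding number and the support norm of an overtwisted contact structure exceed the least values allowed by the topology of $Y$ by at most three. This extends a theorem of Lekili from $S^3$ to all three-manifolds and answers a question of Etnyre and Ozbagci. As an application, the support norm is at most $3g+2$, where $g$ is the Heegaard genus of $Y$. The constant three is optimal. For the binding number it is attained on $T^3$, on infinitely many lens spaces and hyperbolic manifolds, and by almost all overtwisted contact structures with zero Euler class on $\#^k S^1\times S^2$.
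\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Y$ is a closed, connected, oriented three-manifold, and contact structures are positive and cooriented. An open book of $Y$ consists of an oriented link $B$, the \emph{binding}, and a fibration of $Y-B$ over the circle by the interiors of Seifert surfaces for $B$, the \emph{pages}. It is described by a page $S$ and a monodromy $\phi\in \mathrm{Diff}(S,\partial S)$. It \emph{supports} $\xi$ if $\xi$ is isotopic to the kernel of a contact form $\alpha$ with $\alpha>0$ on $B$ and $d\alpha>0$ on the pages. Every open book supports a unique isotopy class of contact structures, and every contact structure arises in this way \cite{Gi,E2}.

Etnyre and Ozbagci \cite{EO} introduced three measures of the complexity of $\xi$. The \emph{support norm} $\sn(\xi)$ is the least value of $-\chi(S)$ over the open books supporting $\xi$. The \emph{support genus} $\sg(\xi)$ is the least genus of $S$. The \emph{binding number} $\bn(\xi)$ is the least number of binding components among the supporting open books of genus $\sg(\xi)$. Forgetting $\xi$, we set
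\begin{align*}
\sn(Y)&=\min\{-\chi(S) \mid (S,\phi)\text{ is an open book of }Y\},\\
\bn(Y)&=\min\{|\partial S| \mid (S,\phi)\text{ is a planar open book of }Y\}.
\end{align*}

In \cite{E1}, Etnyre showed that $\sg(\xi)=0$ when $\xi$ is overtwisted. His proof reaches a prescribed spin$^c$ structure by Lutz twists, which add binding components. Etnyre and Ozbagci bounded $\bn(\xi)$ in terms of $Y$ and the Euler class $e(\xi)$ \cite[Theorem 5.3]{EO}, and they asked whether there is a bound depending on $Y$ alone \cite[Question 8.2]{EO}. For $S^3$ they proved $\bn(\xi)\le 6$. Lekili \cite[Theorem 1.1]{Le} then found the exact values: an overtwisted contact structure on $S^3$ has $\bn(\xi)\le4$ and $\sn(\xi)\le 2$, with equality unless $d_3(\xi)\in\{-\frac12,\frac12,\frac32\}$.

A boundary connected sum with one of Lekili's open books changes $d_3$ arbitrarily at the cost of three binding components, but it never changes the spin$^c$ structure. Our main result says that three components suffice to change both at once.

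\begin{theorem}\label{main}
Let $(S,\phi)$ be any open book of $Y$, and let $S^\circ$ be $S$ with three open disks removed from its interior. Every overtwisted contact structure $\xi$ on $Y$ is supported by an open book with page $S^\circ$. In particular,
\[ \bn(Y)\le \bn(\xi)\le \bn(Y)+3,\qquad \sn(Y)\le \sn(\xi)\le \sn(Y)+3 .\]
\end{theorem}

This answers the question of Etnyre and Ozbagci affirmatively. For $(S,\phi)=(D^2,\id)$ it gives Lekili's upper bounds, and his theorem shows that neither $3$ can be lowered. Overtwistedness cannot be dropped: $\bn(L(n,1))=2$ for $n\geq 2$, while Farkas \cite{Fa} has shown that the universally tight contact structures on $L(n,1)$ have binding number $n$. There is a related result for surgery diagrams, due to Etnyre, Kegel and Onaran \cite{EKO}: the contact surgery number exceeds the topological one by at most three. In that setting the surgery curves do not have to lie on a given page.

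The number $\sn(Y)+1$ is Rubinstein's open book genus \cite{Ru}, and it can be larger than the Heegaard genus \cite{Ru,Oz}. Nevertheless, the Heegaard genus alone controls the support norm.

\begin{theorem}\label{heegaard}
If $Y$ has Heegaard genus $g$, then every overtwisted contact structure $\xi$ on $Y$ is supported by an open book of genus $g$ with $g+4$ binding components. Hence $g-1\le \sn(\xi)\le 3g+2$.
\end{theorem}

For instance, every overtwisted contact structure on every lens space has support norm at most $5$.

Our other results show that the bound on $\bn(\xi)$ is attained on many manifolds besides $S^3$.

\begin{theorem}\label{sharp}
Let $k=\dim H_1(Y;\F_3)$, and suppose that $Y$ has a planar open book with $k+1$ binding components. Then $\bn(Y)=k+1$, and infinitely many overtwisted contact structures on $Y$ have binding number $k+4$.
\end{theorem}

The hypothesis holds for surgery on any pure braid closure whose framings and linking numbers are divisible by $3$. On $\#^kS^1\times S^2$ we can be more precise. For $\lambda\in\Z$, let $\xi_{k,\lambda}$ be the overtwisted contact structure on this manifold with $e=0$ and $d_3=\lambda+\frac{k-1}{2}$. These are all the overtwisted contact structures on it with zero Euler class.

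\begin{theorem}\label{s1s2}
For every $k\ge0$ we have $\bn(\xi_{k,\lambda})=k+4$, unless $\lambda=1$, $\lambda=2j^2$ or $\lambda=2-2j^2$ for some integer $j$.
\end{theorem}

For $\lambda=0,1,2$, summing $(S^3,\xi_{0,\lambda})$ with the tight $\#^kS^1\times S^2$ gives $\bn(\xi_{k,\lambda})\le k+3$, so these are true exceptions. For $k\ge1$ we do not decide the remaining values, those with $|j|\ge2$. We also leave open whether $\bn(Y)+3$ is attained on every $Y$, and whether Theorem \ref{heegaard} is sharp for $g>0$.

We end with our conventions. A right-handed Dehn twist about $\gamma$ is written $\tau_\gamma$, and maps are composed from right to left. The manifold $Y(S,\phi)$ is the quotient of $S\times[0,1]$ by $(x,1)\sim(\phi(x),0)$ for $x\in S$ and by $(x,t)\sim(x,t')$ for $x\in\partial S$. The disk with $n$ holes is $D_n$. The tight contact structure on $S^3$ has $d_3=-\frac12$.

\section{A construction of open books}

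\subsection{Plane fields and pure braids}

Call a vector field on an open book \emph{adapted} if it is positively transverse to the interiors of the pages and positively tangent to the binding. At each point this is a convex condition which excludes the zero vector. So adapted fields can be patched by partitions of unity, and any two are homotopic through nowhere zero fields. The supported contact structure has an adapted Reeb field \cite{E2}. Its homotopy class as a plane field is therefore represented by any adapted vector field.

We recall the obstruction theory that we need; see \cite[Section 4]{Go}. Let $V$ and $V'$ be nowhere zero vector fields on a compact, connected, oriented three-manifold $M$ which agree near $\partial M$. They have a difference class
\[ d(V',V)\in H^2(M,\partial M)\cong H_1(M).\]
This class is additive, and it is natural when both fields are extended by the same field over a larger manifold. It vanishes if and only if $V'$ is homotopic rel boundary to $V+j$ for some $j\in\Z$. Here $V+j$ is $V$ modified in a ball by $j\in\pi_3(S^2)$. If $M$ is closed, $2d(V',V)$ is Poincar\'e dual to the difference of the Euler classes. If moreover the Euler class of $V$ is torsion, then $d_3(V+j)=d_3(V)+j$.

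Now consider a planar open book $(D_n,\phi)$ of $Y$. Write $\phi=\tau_{\gamma_1}^{\epsilon_1}\cdots\tau_{\gamma_l}^{\epsilon_l}$, where $\epsilon_r=\pm1$ and $\gamma_r$ encloses a nonempty set $I_r$ of holes. The identity monodromy gives $0$-surgery on an $n$-component unlink. The twist $\tau_{\gamma_r}^{\epsilon_r}$ adds a $(-\epsilon_r)$-framed unknot around the strands in $I_r$. Blowing these unknots down presents $Y$ as integral surgery on a closed pure braid $L_1\cup\dots\cup L_n$, as in \cite[Section 2.1]{Le}. Its linking matrix is
\[ A_{ij}=\sum_{r\,:\,i,j\in I_r}\epsilon_r .\]
Let $X$ be the trace of this surgery, so that $\partial X=Y$. Let $v_1,\dots,v_n$ be the basis of $H_2(X)$ given by the handles, so that $v_i\cdot v_j=A_{ij}$. The meridian $\mu_i$ of $L_i$ is the curve around the $i$th hole of a page, and $A$ presents $H_1(Y)$ with the $\mu_i$ as generators.

The next proposition restates the formulas of \cite[Section 3]{EO} in terms of $A$. The sign $\pm$ in it depends only on conventions.

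\begin{proposition}\label{formula}
Let $\xi$ be supported by $(D_n,\phi)$. The spin$^c$ structure of $\xi$ extends to one on $X$ with $\langle c_1,v_i\rangle=\pm A_{ii}$, and $e(\xi)$ is Poincar\'e dual to $\pm\sum A_{ii}\mu_i$. If $e(\xi)=0$, there is $w\in H_2(X)$ with $w\cdot v_i=v_i^2$ for all $i$, and
\begin{equation}\label{d3}
d_3(\xi)=\tfrac14\bigl(w^2+2n-3\sigma(X)\bigr)-\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be the achiral Lefschetz fibration over the disk with fibre $D_n$ and vanishing cycles $\gamma_r$. Let $q$ be the number of negative critical points. We use the following facts from \cite[Section 3]{EO}; see also \cite{DGS,EF}. Away from the negative critical points, $W$ has an almost complex structure with complex fibres, which induces the homotopy class of $\xi$ on $\partial W=Y$. Its Chern class $c$ is represented by the cochain which assigns to the $r$th two-handle the winding number of $\gamma_r$, taken in a trivialization of the tangent bundle of the fibre. When $e(\xi)$ is torsion,
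\begin{equation}\label{eo}
d_3(\xi)=\tfrac14\bigl(c^2-2\chi(W)-3\sigma(W)\bigr)+q .
\end{equation}

Fill in the holes of every fibre. This gives a fibration $\widehat W\supset W$ with fibre $D^2$, over which the almost complex structure extends. We have $\widehat W=W\cup_Y X'$, where $X'$ is a cobordism from $Y$ to $S^3$ made of $n$ two-handles, and $X'\cup B^4=-X$.

The group $H_2(\widehat W)$ has an orthogonal basis $E_1,\dots,E_l$ with $E_r^2=-\epsilon_r$. The class $E_r$ is the union of a thimble and the disk bounded by $\gamma_r$ in a fibre. Use the trivialization of the plane and orient every $\gamma_r$ counterclockwise. Then all winding numbers are $1$, so $\langle c,E_r\rangle=1$. Up to a common sign, the class $v_i\in H_2(X')$ meets $E_r$ once if $i\in I_r$, and has zero intersection with it otherwise. Hence
\[ v_i=\pm\sum_{r\,:\,i\in I_r}\epsilon_rE_r,\qquad \langle c,v_i\rangle=\pm A_{ii}.\]
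Restriction to $Y$ gives the Euler class. If it vanishes, then $(A_{11},\dots,A_{nn})$ lies in the image of $A$, which provides $w$.

For $\widehat W$, the right side of \eqref{eo} equals $-\frac12$. The terms $c^2$, $\chi$ and $\sigma$ are additive under gluing along $Y$. On $X'$ they equal $-w^2$, $n$ and $-\sigma(X)$. Subtracting gives \eqref{d3}.
\end{proof}

\subsection{A modification inside a solid torus}

Let $S$ now be a page of any genus. Choose a disk $H\subset S$ which meets $\partial S$ in one arc, a disk $E$ in the interior of $S-H$, and a rectangle $R$ in the interior of $S$ joining $E$ to $H$. Then $F=E\cup R\cup H$ is a disk. Form $S^\circ$ by making one hole in $E$, numbered $1$, and two holes in $H$, numbered $2$ and $3$. We picture the holes in a row in $F$, in this order, with the arc $H\cap\partial S$ beyond hole $3$.

Let $c_i$ be the curve around hole $i$. Let $c_{12}\subset F$ and $c_{23}\subset H$ be the round curves enclosing holes $1,2$ and holes $2,3$. For $\epsilon=\pm1$ and $m\in\Z$, set
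\[ \psi_{\epsilon,m}=\tau_{c_1}^{\epsilon(m+1)}\,\tau_{c_2}^{3\epsilon}\,\tau_{c_3}^{2\epsilon}\,\tau_{c_{23}}^{-\epsilon}\,\tau_{c_{12}}^{-\epsilon}.\]
As a mapping class of $D_3$, it has linking matrix $\epsilon A_m$, where
\[ A_m=\begin{pmatrix} m&-1&0\\-1&1&-1\\0&-1&1\end{pmatrix}.\]
The idea of using a one-parameter family together with its mirror image, so as to reach both parities of $d_3+\frac12$, is Lekili's \cite{Le}. Here we use in addition the freedom to drag hole $1$ around the page.

Suppose that $\phi$ is the identity near $E\cup H$. It may move $R$. Let $N\subset Y(S,\phi)$ be the image of
\[ (E\cup H)\times[0,1]\ \cup\ R\times[\tfrac13,\tfrac23].\]
The image of $H\times[0,1]$ is a ball, and that of $E\times[0,1]$ is a solid torus. They are joined by a one-handle, so $N$ is a solid torus. Its core $K$ is the circle traced by the centre of $E$.

The manifold $Y(S^\circ,\psi_{\epsilon,m}\phi)$ is obtained by making the three holes in every page and inserting $\psi_{\epsilon,m}$ at time $\frac12$. All of this takes place in the interior of $N$, and it replaces $N$ by a manifold $N_{\epsilon,m}$. Note that $N$ and $N_{\epsilon,m}$, with their pieces of pages and binding, do not depend on $(S,\phi)$.

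\begin{proposition}\label{local}
There is a diffeomorphism $N_{\epsilon,m}\to N$ which is the identity near the boundary. The open book $(S^\circ,\psi_{\epsilon,m}\phi)$ supports an overtwisted contact structure.
\end{proposition}

\begin{proof}
The curves of $\psi_{\epsilon,m}$ bound disks in $F$, so the blow-downs of Section 2.1 can be carried out inside $N$. They show that $N_{\epsilon,m}$ is surgery on a chain $L_1\cup L_2\cup L_3\subset N$. Here $L_1$ is the core with an integral framing, $L_2$ is a meridian of $L_1$ with framing $\epsilon$, and $L_3$ is a meridian of $L_2$ with framing $\epsilon$. Blowing down $L_3$ changes the framing of $L_2$ to $0$. An integrally framed knot and its $0$-framed meridian cancel by a slam-dunk \cite[Section 5.3]{GS}. Both moves are supported in the interior of $N$, which proves the first statement.

Let $\alpha\subset H$ be the arc from hole $3$ to $\partial S$ which misses $c_{12}$ and crosses $c_{23}$ once. It is fixed by $\phi$ and by $\tau_{c_{12}}$, so the monodromy sends it to $\tau_{c_3}^{2\epsilon}\tau_{c_{23}}^{-\epsilon}(\alpha)$. If $\epsilon=1$, the image leaves $\partial S$ to the left of $\alpha$, since it turns left along $c_{23}$ and passes around hole $2$. If $\epsilon=-1$, it leaves hole $3$ to the left of $\alpha$: it first makes two left turns around that hole, and the right turn along $c_{23}$ undoes less than one of them. In both cases the monodromy is not right-veering. By \cite{HKM}, the supported contact structure is then overtwisted.
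\end{proof}

Fix these diffeomorphisms once and for all. Fix also an adapted vector field $V$ on $N$. Choose an adapted field on $N_{\epsilon,m}$ which equals $V$ near the boundary, and let $V_{\epsilon,m}$ be its image on $N$. For any $(S,\phi)$ as above, extend $V$ to an adapted field on $Y=Y(S,\phi)$. Then $(S^\circ,\psi_{\epsilon,m}\phi)$ is an open book of $Y$. Its plane field is represented by the vector field which is $V_{\epsilon,m}$ on $N$ and $V$ elsewhere.

We next observe that $K$ can be given any homology class. Start with an open book $(S,\phi)$ of $Y$, isotoped so that $\phi$ is the identity near $F$. Let $\gamma$ be a loop in the interior of $S-H$, based at the centre of $E$. Choose an isotopy $\rho_t$, supported away from $H\cup\partial S$, which starts at the identity, drags $E$ around $\gamma$, and ends with $\rho_1=\id$ near $E$. Put $\phi_\gamma=\phi\rho_1$. The map $(x,t)\mapsto(\rho_t(x),t)$ identifies $Y(S,\phi_\gamma)$ with $Y$ and preserves the pages and the binding. It sends $K$ to the curve $t\mapsto(\gamma(t),t)$. For a constant loop this curve bounds a disk in the image of $F\times[0,1]$. So in general
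\begin{equation}\label{class}
[K]=[\gamma]\in H_1(Y).
\end{equation}
Since $H_1(S-H)\to H_1(Y)$ is onto, every class occurs.

\begin{proposition}\label{fields}
The class $\kappa=d(V_{\epsilon,m},V)$ is a generator of $H_1(N)$ which does not depend on $\epsilon$ or $m$. For every $j\in\Z$, the field $V_{1,0}+j$ is homotopic rel boundary to some $V_{\epsilon,m}$.
\end{proposition}

\begin{proof}
Both claims concern $N$ alone, so we may test them in any open book.

For the first, take $S=D_1$ and $\phi=\id$, with $H$ meeting the outer boundary, and let $\gamma$ go once around the annulus. Then $Y=S^1\times S^2$, the field $V$ has zero Euler class, and $H_1(N)\to H_1(Y)$ is an isomorphism by \eqref{class}. Give the hole of the annulus the number $0$. The linking matrix of $(S^\circ,\psi_{\epsilon,m}\phi_\gamma)$ has the form
\[ \begin{pmatrix}0&a&0&0\\ a&*&-\epsilon&0\\ 0&-\epsilon&\epsilon&-\epsilon\\ 0&0&-\epsilon&\epsilon\end{pmatrix},\]
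where $a=\pm1$ depends only on the direction of $\gamma$. Its rows give the relations $\mu_1=0$, $\epsilon\mu_2=a\mu_0$ and $\mu_3=\mu_2$. Therefore
\[ \sum A_{ii}\mu_i=\epsilon(\mu_2+\mu_3)=2a\mu_0 .\]
The curve $\mu_0$ lies outside $N$, so it represents the same generator of $H_1(Y)$ for all $\epsilon$ and $m$. By Proposition \ref{formula}, $2d(V_{\epsilon,m},V)=\pm2a\mu_0$, with a fixed sign. This proves the first claim.

It follows that $V_{\epsilon,m}$ is homotopic rel boundary to $V_{1,0}+j(\epsilon,m)$ for some integer $j(\epsilon,m)$. To find it, take $(S,\phi)=(D^2,\id)$, so that $Y=S^3$ and the linking matrix is $\epsilon A_m$. For both signs, the vector $w$ of Proposition \ref{formula} is $(-2,-3m,1-3m)$. Thus $w^2=\epsilon(1-8m)$. The signature is $\epsilon$, because blowing down $L_3$ leaves an indefinite form of rank two. Formula \eqref{d3} now gives
\[ d_3(V_{1,m})=\tfrac12-2m,\qquad d_3(V_{-1,m})=\tfrac32+2m .\]
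Hence $j(1,m)=-2m$ and $j(-1,m)=2m+1$, and every integer occurs.
\end{proof}

\subsection{Open books on an arbitrary three-manifold}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V_\xi$ be a vector field positively transverse to $\xi$, and let $V$ be adapted to $(S,\phi)$. By \eqref{class} and Proposition \ref{fields}, we can choose $\gamma$ so that the image of $\kappa$ in $H_1(Y)$ is $d(V_\xi,V)$. Form $N$ using $\phi_\gamma$. After a homotopy through adapted fields, $V$ is our fixed field on $N$. Extend each $V_{\epsilon,m}$ over $Y$ by $V$.

Now $d(V_\xi,V_{1,0})=0$, so $V_\xi$ is homotopic to $V_{1,0}+j$ for some $j$. By Proposition \ref{fields} it is homotopic to some $V_{\epsilon,m}$. The open book $(S^\circ,\psi_{\epsilon,m}\phi_\gamma)$ of $Y$ therefore supports a contact structure homotopic to $\xi$. This contact structure is overtwisted by Proposition \ref{local}. Homotopic overtwisted contact structures are isotopic by Eliashberg's theorem \cite{El}, so the open book supports $\xi$.

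The upper bounds follow by starting from open books which realize $\bn(Y)$ and $\sn(Y)$. The lower bounds follow from the definitions, since $\sg(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heegaard}]
An open book with page $S$ gives a Heegaard splitting of genus $1-\chi(S)$, whence the lower bound. By Theorem \ref{main}, it remains to find an open book of $Y$ of genus $g$ with $g+1$ binding components.

Take a genus $g$ Heegaard diagram of $Y$ and remove a disk disjoint from its curves. This leaves a surface $P$ with one boundary component and two cut systems. They can be written as $a_1,\dots,a_g$ and $f(a_1),\dots,f(a_g)$ for some $f\in\mathrm{Diff}(P,\partial P)$.

We claim that $Y$ is obtained from $Y(P,f)$ by surgery on the curves $a_i\times\{1\}$ with the page framing. This surgery can be performed in three steps: cut along the page, attach two-handles along the curves on both sides, and glue the two compressed pages back together. After the second step we have $P\times[0,1]$ with two-handles along the $a_i\times\{1\}$ and the $f(a_i)\times\{0\}$. This is $Y$ minus a ball. The compressed pages are the two hemispheres of its boundary, and gluing them gives $Y$.

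To realize the surgery by Dehn twists, stabilize $(P,f)$ positively $g$ times, along disjoint boundary-parallel arcs. The new page has genus $g$ and $g+1$ boundary components. The cores of the new Hopf bands have page framing $-1$, and they bound disjoint disks which miss the $a_i$. Since $P-\bigcup a_i$ is connected, we can band sum each $a_i$ to its own core inside the page and obtain disjoint curves $a_i'$. The link $\bigcup a_i'$ is isotopic to $\bigcup a_i$, with each page framing lowered by one. A left-handed Dehn twist about $a_i'$ is surgery with framing one more than the page framing. Composing the monodromy with these $g$ twists therefore gives an open book of $Y$.
\end{proof}

\begin{remark}
An atoroidal $Y$ carries only finitely many tight contact structures up to isotopy \cite{CGH}. For such $Y$, Theorem \ref{main} therefore shows that $\bn$ and $\sn$ are bounded on the set of all contact structures.
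\end{remark}

\section{Lower bounds}

Suppose that $e(\xi)=0$ and that $\xi$ is supported by $(D_n,\phi)$. With $w$ as in Proposition \ref{formula}, put $v_0=0$ and $p_i=w-2v_i$ for $0\le i\le n$. The classes $p_i$ are characteristic. Since $w\cdot v_i=v_i^2$, we have
\begin{equation}\label{conic}
p_i^2=w^2,\qquad p_i\cdot(v_j-v_i)=(v_j-v_i)^2 .
\end{equation}
So the $n+1$ binding components give $n+1$ points on a quadric, and the halves of their differences generate $H_2(X)$. Our lower bounds come from the case in which the quadric is a plane conic. Note that a planar open book with fewer than $k+3$ binding components can be stabilized positively to a planar one with exactly $k+3$. To prove $\bn(\xi)\ge k+4$, it is therefore enough to rule out $n=k+2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
An open book with page $D_n$ presents $H_1(Y)$ with $n$ generators, so $\bn(Y)=k+1$. Let $X_0$ be the trace associated with a planar open book with $k+1$ binding components. Its $k\times k$ linking matrix has a $k$-dimensional cokernel over $\F_3$. So the intersection form of $X_0$ is divisible by $3$.

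Fix a spin$^c$ structure $\mathfrak s$ on $Y$ with $c_1(\mathfrak s)=0$. It extends over $X_0$, because $H_1(X_0)=0$. The Chern class of the extension is dual to some $w_0\in H_2(X_0)$, and $w_0^2\equiv0 \pmod 3$. Set
\[ \theta=\tfrac14\bigl(w_0^2+2k-3\sigma(X_0)\bigr)-\tfrac12 .\]
For an overtwisted $\xi$ with spin$^c$ structure $\mathfrak s$, put $\Delta(\xi)=d_3(\xi)-\theta$. We will show that $\Delta$ takes every integer value, and that
\begin{equation}\label{mod6}
\bn(\xi)=k+4\quad\text{if}\quad \Delta(\xi)\equiv 3\text{ or }5 \pmod 6 .
\end{equation}

Let $(D_n,\phi)$ support $\xi$, with trace $X$, and form $Z=X\cup_Y-X_0$. This is a closed simply connected four-manifold with $b_2(Z)=n+k$. Write $\sigma=\sigma(Z)$. By Proposition \ref{formula}, the spin$^c$ structures on the two pieces glue. We obtain a characteristic class $c$ on $Z$ with $c^2=w^2-w_0^2$, and \eqref{d3} gives
\begin{equation}\label{Delta}
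4\Delta(\xi)=c^2+2(n-k)-3\sigma .
\end{equation}
Since $c^2\equiv\sigma\pmod 8$ and $\sigma\equiv n+k\pmod2$, the number $\Delta(\xi)$ is an integer. Every homotopy class of plane fields contains an overtwisted contact structure \cite{El}, so every integer occurs.

Now let $n=k+2$. Then $\sigma$ is even, and \eqref{Delta} yields
\begin{equation}\label{cong}
\Delta(\xi)\equiv 1+\tfrac{\sigma}{2}\pmod 2,\qquad \Delta(\xi)\equiv 1+w^2\pmod 3 .
\end{equation}
The radical of the intersection form on $H_2(X;\F_3)$ has dimension $k$. Let $\Pi$ be a complement to it, which is a nondegenerate plane.

We compute the discriminant of $\Pi$ inside $Z$. The map $H_2(X;\F_3)\to H_2(Z;\F_3)$ is injective, because $H_3(Z,X;\F_3)\cong H^1(X_0;\F_3)=0$. The orthogonal complement of $\Pi$ in $H_2(Z;\F_3)$ is nondegenerate of dimension $2k$, and it contains the radical as a totally isotropic subspace of dimension $k$. It is therefore a sum of $k$ hyperbolic planes, with discriminant $(-1)^k$. The form of $Z$ has determinant $(-1)^{b^-(Z)}=(-1)^{k+1-\sigma/2}$. So $\Pi$ has discriminant $(-1)^{1+\sigma/2}$, which by \eqref{cong} is $(-1)^{\Delta(\xi)}$.

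Suppose that $\Delta(\xi)$ is odd. Then $\Pi$ has discriminant $-1$, so its quadratic form is $xy$ in suitable coordinates. By \eqref{conic}, the projections of $p_0,\dots,p_n$ to $\Pi$ lie on the conic $xy=w^2$. Their differences span $\Pi$, so at least three of them are distinct. But a conic $xy=t$ with $t\ne0$ has only two points over $\F_3$. Hence $w^2\equiv0\pmod3$, and \eqref{cong} gives $\Delta(\xi)\equiv1\pmod 3$.

Thus $n=k+2$ is impossible when $\Delta(\xi)\equiv3$ or $5\pmod6$. Together with Theorem \ref{main}, this proves \eqref{mod6}.
\end{proof}

\begin{remark}
The Borromean rings are the closure of a pure three-braid and have zero linking numbers. Their $0$-surgery is $T^3$, for which $k=3$ and $\theta=1$. So an overtwisted contact structure on $T^3$ with $e=0$ and $d_3\equiv0$ or $4\pmod6$ has binding number exactly $7$. The surgeries with coefficients $3p,3q,3r$ also satisfy the hypothesis, and they are hyperbolic for large $p,q,r$ \cite{Th}. The table lists some cases in which the largest binding number of an overtwisted contact structure is now known. The first column is Lekili's.
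\[
\begin{array}{|c|c|c|c|c|}
\hline
Y& S^3& L(3p,1)& T^3& \#^kS^1\times S^2\\ \hline
\bn(Y)&1&2&4&k+1\\ \hline
\max\bn(\xi)&4&5&7&k+4\\ \hline
\end{array}
\]
\end{remark}

\section{An example}

\subsection{Connected sums of $S^1\times S^2$}

On these manifolds the trace can be closed up without adding second homology, and gauge theory restricts the conic much further. We need two known facts about embedded spheres. Both come from combining the blow-up argument of Kervaire and Milnor \cite{KM} with Donaldson's theorems. Part (b) is due to Kuga \cite{Ku}; for related results see \cite{Luo,Ki}. We include the proof because our four-manifold is not known to be standard.

\begin{proposition}\label{spheres}
Let $Z$ be a closed, oriented, simply connected smooth four-manifold with $b_2(Z)=2$. Let $u\in H_2(Z)$ be a nonzero class represented by a smoothly embedded sphere.
\begin{enumerate}
\item[(a)] If $u$ is characteristic, then $u^2=\sigma(Z)$.
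\item[(b)] If the quadratic form of $Z$ is $2xy$ and $u=(x,y)$, then $|x|\le1$ or $|y|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u^2=0$, both statements are immediate. Otherwise orient $Z$ so that $p=u^2>0$. Blow up $p-1$ points of the sphere, with exceptional classes $e_i$. The proper transform $u'=u-\sum e_i$ has square $1$. Blowing it down gives a simply connected manifold $Z'$ with
\[ b_2(Z')=p,\qquad b^+(Z')=b^+(Z)-1,\qquad \sigma(Z')=\sigma(Z)-p .\]

In case (a), $Z'$ is spin and $b^+(Z')\le1$. By Donaldson's theorems \cite{D1,D2}, a closed simply connected smooth spin four-manifold with $b^+\le1$ has signature zero. Hence $p=\sigma(Z)$.

In case (b), suppose that the conclusion fails. We may assume $x,y\ge2$. The characteristic class $z=(2,2)$ has $z^2=8$ and $z\cdot u=2(x+y)\le 2xy=p$. Both $z\cdot u$ and $p$ are even, so we can choose signs such that $z'=z+\sum\pm e_i$ satisfies $z'\cdot u'=1$. Then $z'-u'$ is a characteristic class of $Z'$, with square $8-p$. But $Z'$ is negative definite, so its form is diagonal \cite{D1}, and all its characteristic classes have square at most $-p$. This is a contradiction.
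\end{proof}

\begin{proof}[Proof of Theorem \ref{s1s2}]
The open book $(D_k,\id)$ and Theorem \ref{main} give $\bn(\xi_{k,\lambda})\le k+4$. Suppose that $\xi_{k,\lambda}$ is supported by $(D_{k+2},\phi)$, with trace $X$. Attach $k$ three-handles and a four-handle to $X$. The result is a closed simply connected manifold $Z$ with $b_2(Z)=2$, and $H_2(Z)$ is the quotient of $H_2(X)$ by its radical. We keep the names $v_i$, $w$ and $p_i$ for the images in $H_2(Z)$. Formula \eqref{d3} becomes
\begin{equation}\label{lambda}
4\lambda=w^2+4-3\sigma(Z).
\end{equation}

Every difference $v_j-v_i$ is represented by an embedded sphere. Indeed, each $L_i$ is an unknot. For distinct $i,j\geq1$, the link $L_i\cup L_j$ is the closure of a pure two-braid, so $L_j\cup-L_i$ bounds an annulus. Push the disk or annulus into $B^4$ and cap it with the cores of the handles.

Suppose first that the form of $Z$ is odd. The $v_i$ generate $H_2(Z)$ and $v_0=0$, so they occupy at least three of the four classes modulo $2$. Thus every nonzero class modulo $2$ is a difference of two of them. In particular, some nonzero $u=v_j-v_i$ is characteristic. By Proposition \ref{spheres}(a) and \eqref{conic},
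\[ p_i\cdot u=u^2=\sigma(Z).\]
If $\sigma(Z)=0$, then $p_i$ is orthogonal to a nonzero null vector in a plane, and so is a rational multiple of it. Then $w^2=p_i^2=0$, and $\lambda=1$ by \eqref{lambda}. If $\sigma(Z)=\pm2$, choose a diagonal basis in which $u=(1,1)$. The coordinates of $p_i$ are odd and add up to $2$, so $p_i=(1+2t,1-2t)$ for an integer $t$. Thus $w^2=\pm(8t^2+2)$, and \eqref{lambda} gives $\lambda=2t^2$ or $\lambda=2-2t^2$.

Suppose next that the form is even, and write it as $2xy$. Then $p_i=2(x_i,y_i)$ with integers satisfying $x_iy_i=w^2/8$. At least three of the points $(x_i,y_i)$ are distinct. Assume that $w^2\neq0$. Two points on different branches of the hyperbola differ by at least $2$ in both coordinates. So do the outer two of any three points on one branch. In either case some $v_j-v_i=(x_i-x_j,\,y_i-y_j)$ violates Proposition \ref{spheres}(b). Hence $w^2=0$ and $\lambda=1$.

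In every case $\lambda$ is one of the exceptional values in the statement.
\end{proof}

\begin{remark}
Only $O(\sqrt T)$ integers $\lambda$ with $|\lambda|\le T$ are exceptional, so the upper bound of Theorem \ref{main} is the typical value on these manifolds. For $k=0$, the classification of open books of $S^3$ with three binding components \cite{EO} removes all exceptions other than $\lambda=0,1,2$. We do not know whether the same is true for $k\ge1$.
\end{remark}

\end{document}
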